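\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title[BOUNDED AND $\gamma$-BOUNDED $H^\infty$-CALCULI]{BOUNDED $H^{\infty}$-CALCULI ON A HALF-PLANE WHICH ARE NOT $\gamma$-BOUNDED}
\author{Claude}
\date{Autonomous unpublished manuscript}
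\subjclass[2020]{47A60, 47D06, 46B09}
\keywords{$\gamma$-boundedness, $H^\infty$-calculus, property $(\alpha)$, polynomially bounded operators}

\begin{document}

\begin{abstract}
We prove that on $L^p(0,1)$, $1\leq p<\infty$, a bounded $H^\infty$-calculus on the right half-plane is automatically $\gamma$-bounded if and only if $p=1$ or $p=2$. This answers a question of Arnold, and shows that the loss of angle in the $\mathcal R$-boundedness theorem of Kalton and Weis cannot be avoided. We also measure the defect for $1<p\neq2<\infty$. On a time interval $[a,b]$, the largest possible $\gamma$-bound of the semigroup is of exact order $(\log (b/a))^{|1/2-1/p|}$. That of the calculus is $(\log (b/a))^{1-o(1)}$ for every such $p$, even if the semigroup is $\gamma$-bounded.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Many applications of the $H^\infty$-calculus rest on the fact that it improves itself. Let $X$ be a Banach space with Pisier's property $(\alpha)$, for instance $L^p$ with $1\leq p<\infty$. Kalton and Weis \cite[Theorem 5.3]{KW} proved that a bounded $H^\infty$-calculus on a sector is $\mathcal R$-bounded, hence $\gamma$-bounded, on every \emph{strictly larger} sector. For representations of $C(K)$ on such a space nothing has to be enlarged: by a theorem of de Pagter and Ricker \cite{dPR}, the image of the unit ball is always $\mathcal R$-bounded.

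The enlargement matters for semigroups which are not analytic, because the functions $e^{-tz}$ are bounded on the right half-plane and on no larger sector. The calculus on a half-plane was developed by Batty, Haase and Mubeen \cite{BHM}. Its links with $\gamma$-bounded semigroups were studied by Haase and Rozendaal \cite{HR}, by Arnold \cite{Ar} and by Arnold and Le Merdy \cite{ALM}. In \cite[Section 6]{Ar}, Arnold compares six properties of a generator. He shows, with a space lacking property $(\alpha)$, that a bounded half-plane calculus need not make the semigroup $\gamma$-bounded. He leaves open what happens on non-Hilbertian spaces with property $(\alpha)$, in particular on $L^p$ for $1<p\neq 2<\infty$. To our knowledge this endpoint form of the Kalton--Weis theorem has remained undecided.

The purpose of the present paper is to settle it on all the spaces $L^p(0,1)$, $1\le p<\infty$, together with its quantitative form. Assume that $-A$ generates $(T_t)_{t\geq0}$ and that $A$ has a bounded $H^\infty$-calculus on the right half-plane. For $0<a<b$ put $\ell=1+\log(b/a)$. Let $S_A(a,b)$ be the $\gamma$-bound of $\{T_t: a\leq t\leq b\}$. Let $F_A(a,b)$ be the $\gamma$-bound of the set of all $f(A)$, where $\norm{f}_\infty\leq1$ and $f$ is the Laplace transform of a measure on $[a,b]$. On $L^p$ we always have (Theorem \ref{upper})
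\[
S_A(a,b)\leq C\,\ell^{\,|1/2-1/p|}\qquad\text{and}\qquad F_A(a,b)\leq C\,\ell ,
\]
and the second estimate holds on every space with property $(\alpha)$. Our main results say that, for each $1<p\neq2<\infty$, these losses do occur on $L^p(0,1)$. There is an operator $A$ with
\[
S_A(a,b)\geq c\,\ell^{\,|1/2-1/p|}\qquad\text{for all }0<a<b
\]
(Theorem \ref{semigroup}). There is another one, whose semigroup is $\gamma$-bounded, with
\[
F_A(a,b)\geq c\,\frac{\ell}{\log(1+\ell)}\qquad\text{for all }0<a<b
\]
(Theorem \ref{calculus}). So the growth for the semigroup is determined exactly, and its exponent tends to $0$ as $p\to2$. The growth for the calculus is determined up to the factor $\log(1+\ell)$, and its exponent is $1$ however close $p$ is to $2$. The space $L^1$ behaves differently: there, every bounded half-plane calculus is $\gamma$-bounded (Theorem \ref{L1}).

Several ideas come from earlier work. The upper estimates combine the randomization argument of \cite{KW} with a dyadic decomposition, as in the logarithmic bounds of Peller \cite{Pe} and of \cite{HR}. The result on $L^1$ rests on Bourgain's Grothendieck theorem for the disc algebra \cite{Bo}. Triangular operators with a derivation in the corner were used by Peller and by Pisier \cite{Pi} for the similarity problem on Hilbert space. Our examples are triangular too, but they exploit a feature absent from Hilbert space: the inclusion of $L^p$ into $L^2$, $p>2$, has small norm on sets of small measure. The second example also uses the space $L^2\cap L^p$, whose role in the structure of $L^p$ goes back to Rosenthal \cite{Ro}.

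The paper is organized as follows. Section 2 gathers definitions and three lemmas. The positive results are proved in Section 3. Sections 4 and 5 contain the two constructions. Section 6 returns to the list of properties of \cite{Ar} and ends with two questions.

\section{BACKGROUND AND PRELIMINARY RESULTS}

All Banach spaces are complex. We write $R_0=\{z\in\C:\re z>0\}$ and $e_t(z)=e^{-tz}$. The symbol $\norm{f}_\infty$ denotes the supremum of $|f|$ on $R_0$, or on the unit disc when $f$ is a polynomial.

\subsection{The calculus on a half-plane.}
Let $-A$ generate a bounded $C_0$-semigroup $(T_t)_{t\geq0}$ on $X$. By a \emph{measure} we mean a complex Borel measure with compact support in $[0,\infty)$. For a measure $\mu$ we set
\[
\LL\mu(z)=\int e^{-tz}\,d\mu(t),\qquad (\LL\mu)(A)x=\int T_tx\,d\mu(t).
\]

\begin{df}\label{def}
The operator $A$ has a \emph{bounded $H^\infty$-calculus} with constant $M$ if $\norm{(\LL\mu)(A)}\leq M\norm{\LL\mu}_\infty$ for every measure $\mu$. The calculus is \emph{$\gamma$-bounded} if the set $\{(\LL\mu)(A):\norm{\LL\mu}_\infty\leq1\}$ is $\gamma$-bounded.
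\end{df}

These are the bounded and $\gamma$-bounded calculi of type $0$ of \cite{BHM,Ar}. Indeed, the functions $\LL\mu$ are among those used there. Conversely, by the convergence lemma it is enough to test those definitions on Laplace transforms of $L^1$-functions (see \cite[Sections 2, 3 and 6]{Ar}), and these are approximated by truncation.

For $0<a<b$ we set $\ell(a,b)=1+\log(b/a)$ and
\begin{align*}
S_A(a,b)&=\gamma\bigl(\{T_t: a\leq t\leq b\}\bigr),\\
F_A(a,b)&=\gamma\bigl(\{(\LL\mu)(A):\operatorname{supp}\mu\subset[a,b],\ \norm{\LL\mu}_\infty\leq1\}\bigr).
\end{align*}
Dirac masses give $S_A(a,b)\leq F_A(a,b)$.

An operator $T$ is \emph{polynomially bounded} with constant $M$ if $\norm{P(T)}\leq M\norm{P}_\infty$ for all polynomials $P$. Under Definition \ref{def}, each $T_h$, $h>0$, has this property. The next lemma allows us to go back from $T_h$ to $A$. By the \emph{spectrum} of a polynomial we mean the set of indices of its nonzero coefficients.

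\begin{lem}\label{discr}
Let $\mu$ be a measure on $[a,b]$, where $0\leq a<b$. For each $h>0$ there is a polynomial $P_h$ with spectrum in $[a/h-1,b/h+1]$ such that $\norm{P_h}_\infty\leq\norm{\LL\mu}_\infty$, and $P_h(T_h)\to(\LL\mu)(A)$ strongly as $h\to0$.
\end{lem}

\begin{proof}
Let $\Lambda(s)=\max(1-|s|,0)$ and $P_h(z)=\sum_{n\geq0}z^n\int\Lambda(t/h-n)\,d\mu(t)$. Then $P_h(T_h)$ is the $\mu$-integral of the piecewise linear interpolant of $t\mapsto T_t$ at the nodes $nh$, which gives the convergence. By Poisson's formula,
\[
P_h(e^{-ih\xi})=\sum_{m\in\Z}\widehat\Lambda(2\pi m-h\xi)\,\LL\mu\bigl(i(\xi-2\pi m/h)\bigr),\qquad \xi\in\R.
\]
The weights $\widehat\Lambda(2\pi m-h\xi)$ are nonnegative and their sum is $1$.
\end{proof}

\subsection{$\gamma$-boundedness.}
We refer to \cite{HNVW} for the facts in this paragraph. Let $(\gamma_i)$ be independent standard Gaussian variables, and let $(\varepsilon_i)$, $(\varepsilon_k')$ be independent Rademacher variables. Random sums are measured in the $L^2$-norm. The $\gamma$-bound $\gamma(\mathcal T)$ of a set of operators is the least $C$ such that
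\[
\Bigl\Vert\sum_i\gamma_iV_ix_i\Bigr\Vert\leq C\Bigl\Vert\sum_i\gamma_ix_i\Bigr\Vert
\]
for all finite families $V_i\in\mathcal T$ and $x_i\in X$. With $\varepsilon_i$ in place of $\gamma_i$ one obtains the $\mathcal R$-bound, which dominates the $\gamma$-bound. The two are equivalent when $X$ has finite cotype. If $H$ is a Hilbert space and $1\leq s<\infty$, then in $L^s(\Omega;H)$ we have
\begin{equation}\label{sq}
\Bigl\Vert\sum_i\gamma_ix_i\Bigr\Vert\approx\Bigl\Vert\Bigl(\sum_i\norm{x_i}_H^2\Bigr)^{1/2}\Bigr\Vert_{L^s(\Omega)},
\end{equation}
with constants depending only on $s$. On $L^p$, $1<p<\infty$, a set of operators and the set of their adjoints have equivalent $\gamma$-bounds. The space $X$ has \emph{property $(\alpha)$} if there is a constant $\alpha_X$ such that
\[
\Bigl\Vert\sum_{i,k}\varepsilon_i\varepsilon'_kc_{ik}x_{ik}\Bigr\Vert\leq\alpha_X\Bigl\Vert\sum_{i,k}\varepsilon_i\varepsilon'_kx_{ik}\Bigr\Vert\qquad\text{whenever }|c_{ik}|\leq1.
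\]
Such a space has finite cotype, and the Gaussian formulation used in \cite{Ar} is equivalent.

Fix $1<p<\infty$. We call a sequence of Banach spaces \emph{$p$-admissible} if they are uniformly isomorphic to uniformly complemented subspaces of $L^p(0,1)$. Recall that $\ell^2$ and $L^p(0,1;\ell^2)$ are isomorphic to complemented subspaces of $L^p(0,1)$.

\begin{lem}\label{sum}
Let $(X_n)$ be $p$-admissible, and let $A_n$ have a bounded $H^\infty$-calculus on $X_n$, with a constant independent of $n$. Then there is an operator $A$ on $L^p(0,1)$ with a bounded $H^\infty$-calculus such that, for some $c>0$ and all $0<a<b$,
\[
S_A(a,b)\geq c\,\sup_nS_{A_n}(a,b),\qquad F_A(a,b)\geq c\,\sup_nF_{A_n}(a,b).
\]
If the semigroups of the $A_n$ are uniformly $\gamma$-bounded, that of $A$ is $\gamma$-bounded.
\end{lem}

\begin{proof}
The $\ell^p$-sum of the $X_n$ is isomorphic to a complemented subspace of $L^p(0,1)$. On it we take the direct sum of the semigroups, and on a complement we take $e^{-t}I$. The lower bounds follow by restriction. For the last assertion, compute the Gaussian sums with $p$-th moments and use Fubini's theorem.
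\end{proof}

\subsection{A square function estimate.}
Let $H^2$ be the Hardy space of $R_0$, with $\norm{x}^2=\int_\R|x(i\xi)|^2d\xi$. Given a decreasing sequence $\sigma_j>0$ and an analytic function $f$ on $R_0$, we write
\[
f_j(\xi)=f(\sigma_j+i\xi),\qquad\delta_jf=f_{j+1}-f_j.
\]
Each $x\in H^2$ is the Laplace transform of some $k\in L^2(\R_+)$, and $x_j$ is the Fourier transform of $e^{-\sigma_jt}k(t)$. Plancherel's theorem therefore gives
\begin{equation}\label{plan}
\norm{x_j}_{L^2(\R)}\leq\norm x,\qquad\norm{x_j'}_{L^2(\R)}\leq\frac{\norm x}{\sigma_j},\qquad\sum_j\norm{\delta_jx}_{L^2(\R)}^2\leq\norm x^2 .
\end{equation}
For the last inequality, note that the numbers $e^{-\sigma_{j+1}t}-e^{-\sigma_jt}$ are nonnegative with sum at most $1$.

\begin{lem}\label{square}
For $f\in H^\infty(R_0)$ and $x\in H^2$,
\[
\sum_j\int_\R|\delta_jf|^2|x_j|^2\,d\xi\leq4\norm f_\infty^2\norm x^2.
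\]
\end{lem}

\begin{proof}
We have $(\delta_jf)\,x_j=\delta_j(fx)-f_{j+1}\,\delta_jx$. Apply \eqref{plan} to $fx$ and to $x$.
\end{proof}

Throughout, $I$ also denotes the interval $[0,1]$, and $x^\circ(z)=(2+z)^{-1}$. Thus $\norm{x^\circ}^2=\pi/2$.

\section{UPPER ESTIMATES ON SPACES WITH PROPERTY $(\alpha)$}

We first show that nothing is lost on a single scale of time.

\begin{lem}\label{block}
Let $X$ have property $(\alpha)$, let $T$ be polynomially bounded on $X$ with constant $M$, and let $\nu\geq1$ be an integer. The operators $P(T)$, where $\norm P_\infty\leq1$ and $P$ has spectrum in $[4\nu,16\nu]$, form a set with $\mathcal R$-bound at most $83\,\alpha_XM^2$.
\end{lem}

\begin{proof}
Let $D_n(z)=1+z+\dots+z^{n-1}$, $L=20\nu$ and $\zeta=e^{2\pi i/L}$. Put
\[
g=\nu^{-2}D_\nu^2,\qquad h=\nu^{-2}D_\nu D_{17\nu},
\]
and $g_k(z)=g(\zeta^{-k}z)$, $h_k(z)=h(\zeta^{-k}z)$ for $0\leq k<L$. The polynomial $\nu gh=\nu^{-3}D_\nu^3D_{17\nu}$ has degree less than $L$, and its coefficients of index $n\in[4\nu,16\nu]$ are equal to $1$. Hence every $P$ with spectrum in $[4\nu,16\nu]$ satisfies
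\begin{equation}\label{sampling}
P=\frac1{20}\sum_kP(\zeta^k)\,h_kg_k,
\end{equation}
as one checks on monomials. For $|z|=1$ and $n\leq L$ we have $\sum_k|D_n(\zeta^{-k}z)|^2=Ln$. So on the unit circle $\sum_k|g_k|=20$ and $\sum_k|h_k|\leq20\sqrt{17}$. For all choices of signs, it follows that
\[
\Bigl\Vert\sum_k\pm g_k(T)\Bigr\Vert\leq20M,\qquad\Bigl\Vert\sum_k\pm h_k(T)\Bigr\Vert\leq20\sqrt{17}\,M.
\]
Take finitely many $P_i$ as in the statement and $x_i\in X$. By \eqref{sampling},
\[
\sum_i\varepsilon_iP_i(T)x_i=\frac1{20}\,\E_{\varepsilon'}\Bigl[\Bigl(\sum_k\varepsilon'_kh_k(T)\Bigr)\sum_{i,k}\varepsilon_i\varepsilon'_kP_i(\zeta^k)g_k(T)x_i\Bigr].
\]
By property $(\alpha)$, the norm of this sum is at most
\[
\sqrt{17}\,M\alpha_X\Bigl\Vert\Bigl(\sum_k\varepsilon'_kg_k(T)\Bigr)\sum_i\varepsilon_ix_i\Bigr\Vert\leq20\sqrt{17}\,\alpha_XM^2\Bigl\Vert\sum_i\varepsilon_ix_i\Bigr\Vert.\qedhere
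\]
\end{proof}

\begin{thm}\label{upper}
Let $X$ have property $(\alpha)$, type $\tau$ and cotype $\kappa$. There is a constant $C$ such that, whenever $A$ has a bounded $H^\infty$-calculus on $X$ with constant $M$, we have for all $0<a<b$
\[
F_A(a,b)\leq CM^2\,\ell(a,b),\qquad S_A(a,b)\leq CM^2\,\ell(a,b)^{1/\tau-1/\kappa}.
\]
On $L^p$, $1\leq p<\infty$, the last exponent can be taken equal to $|1/2-1/p|$.
\end{thm}

\begin{proof}
For $k\geq3$, let $W_k$ be the polynomial whose sequence of coefficients vanishes outside $(2^{k-1},2^{k+1})$, equals $1$ at $2^k$, and is affine on $[2^{k-1},2^k]$ and on $[2^k,2^{k+1}]$. It is a shifted Fej\'er kernel plus one half of another, so $\norm{W_k}_{L^1(\mathbb T)}\leq3/2$. A polynomial $P$ with spectrum in $[n_1,n_2]$, $n_1\geq8$, is the sum of the $W_k*P$. The relevant indices $k$ depend only on $n_1,n_2$, and there are at most $3+\log_2(n_2/n_1)$ of them. Apply Lemma \ref{block} with $T=T_h$ and $\nu=2^{k-3}$, and add the $\mathcal R$-bounds. We find that the operators $P(T_h)$, for such $P$ with $\norm P_\infty\leq1$, have $\gamma$-bound at most $C M^2(1+\log(n_2/n_1))$. Lemma \ref{discr}, with $h\to0$, now gives the estimate on $F_A$.

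Next split $[a,b]$ into $n\leq1+\log_2(b/a)$ intervals $J_l$, each contained in some $[s,2s]$. By the first part, each set $\{T_t:t\in J_l\}$ has $\gamma$-bound at most $K=CM^2$. We conclude by the usual argument for unions (compare \cite{vG}). Given finitely many $t_i\in[a,b]$ and $x_i\in X$, put
\[
\xi_l=\sum_{t_i\in J_l}\gamma_ix_i,\qquad\eta_l=\sum_{t_i\in J_l}\gamma_iT_{t_i}x_i .
\]
Both families are independent and symmetric, and $L^2(X)$ has type $\tau$ and cotype $\kappa$. Therefore
\begin{align*}
\Bigl\Vert\sum_l\eta_l\Bigr\Vert&\leq C'\Bigl(\sum_l\norm{\eta_l}^\tau\Bigr)^{1/\tau}
\leq C'Kn^{1/\tau-1/\kappa}\Bigl(\sum_l\norm{\xi_l}^\kappa\Bigr)^{1/\kappa}\\
&\leq C''Kn^{1/\tau-1/\kappa}\Bigl\Vert\sum_l\xi_l\Bigr\Vert.
\end{align*}
Finally, $L^p$ has type $\min(p,2)$ and cotype $\max(p,2)$.
\end{proof}

On $L^1$ these logarithms disappear. We use Bourgain's theorem \cite{Bo} (see also \cite{Pi2}) that every bounded operator $v$ from the disc algebra into an $L^1$-space is $2$-summing. Together with Pietsch's theorem, it gives a probability measure $m$ on the circle such that
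\begin{equation}\label{bourgain}
\norm{v(f)}_1\leq K_0\norm v\norm f_{L^2(m)}
\end{equation}
for all $f$ in the disc algebra, where $K_0$ is an absolute constant.

\begin{thm}\label{L1}
Every bounded $H^\infty$-calculus on a space $L^1(\Omega)$ is $\gamma$-bounded.
\end{thm}

\begin{proof}
Let $T$ be polynomially bounded on $L^1(\Omega)$ with constant $M$, and let $P_i$ be finitely many polynomials with $\norm{P_i}_\infty\leq1$. Fix $y\in L^1(\Omega)$ and scalars $c_i$. Khintchine's inequality and \eqref{bourgain}, applied to $v(f)=f(T)y$, give
\begin{align*}
\Bigl\Vert\Bigl(\sum_i|c_iP_i(T)y|^2\Bigr)^{1/2}\Bigr\Vert_1&\leq\sqrt2\;\E\Bigl\Vert v\Bigl(\sum_i\varepsilon_ic_iP_i\Bigr)\Bigr\Vert_1\\
&\leq\sqrt2K_0M\norm y_1\Bigl(\sum_i|c_i|^2\Bigr)^{1/2}.
\end{align*}
Now let $x_i=\sum_sc_{is}1_{\Omega_s}$ be simple functions, with disjoint sets $\Omega_s$. By the triangle inequality in $L^1(\Omega;\ell^2)$,
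\begin{align*}
\Bigl\Vert\Bigl(\sum_i|P_i(T)x_i|^2\Bigr)^{1/2}\Bigr\Vert_1&\leq\sqrt2K_0M\sum_s\norm{1_{\Omega_s}}_1\Bigl(\sum_i|c_{is}|^2\Bigr)^{1/2}\\
&=\sqrt2K_0M\Bigl\Vert\Bigl(\sum_i|x_i|^2\Bigr)^{1/2}\Bigr\Vert_1 .
\end{align*}
By density and \eqref{sq}, the set $\{P(T):\norm P_\infty\leq1\}$ has $\gamma$-bound at most $CM$, with $C$ absolute. Take $T=T_h$ and apply Lemma \ref{discr}.
\end{proof}

\section{A SEMIGROUP WHICH IS NOT $\gamma$-BOUNDED}

The following result answers the question of \cite[Section 6]{Ar}, and shows that the estimate on $S_A$ in Theorem \ref{upper} is optimal.

\begin{thm}\label{semigroup}
Let $1<p\neq2<\infty$. There exist an operator $A$ on $L^p(0,1)$ with a bounded $H^\infty$-calculus and a constant $c>0$ such that
\[
S_A(a,b)\geq c\,\ell(a,b)^{|1/2-1/p|},\qquad0<a<b.
\]
In particular, $\{T_t:0\leq t\leq b\}$ is not $\gamma$-bounded for any $b>0$, and $\{e^{\omega t}T_t:t\geq0\}$ is not $\gamma$-bounded for any $\omega\in\R$.
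\end{thm}

\begin{proof}
Let $q=\max(p,2)$, $r=\min(p,2)$ and $\theta=1/r-1/q=|1/2-1/p|$. Let $\Sigma=I\times\{0,1,2,\dots\}$, with the product of Lebesgue measure and counting measure, and let $\sigma_j=4^{-j}$. For $f\in H^\infty(R_0)$, define functions on $\Sigma$ by $f^-(\xi,j)=f_j(\xi)$ and $f^+(\xi,j)=f_{j+1}(\xi)$.

Since $|x^\circ_j|^2\geq1/10$ on $I$, Lemma \ref{square} gives $\norm{f^+-f^-}_{L^2(\Sigma)}\leq8\norm f_\infty$. We also have $|f^+-f^-|\leq2\norm f_\infty$ and $1/\theta\geq2$. Hence
\begin{equation}\label{Ls}
\norm{f^+-f^-}_{L^{1/\theta}(\Sigma)}\leq8\norm f_\infty.
\end{equation}
On $X_0=L^q(\Sigma)\oplus_1L^r(\Sigma)$, define
\[
u(f)(x,v)=\bigl(f^-x,\ f^+v+(f^+-f^-)x\bigr).
\]
By \eqref{Ls} and H\"older's inequality, $\norm{u(f)}\leq9\norm f_\infty$. The map $u$ is a unital homomorphism, because
\[
(fg)^+-(fg)^-=(f^+-f^-)g^-+f^+(g^+-g^-).
\]
We have $|e_t^\pm-1|\leq2t$ and $|e_t^+-e_t^-|(\xi,j)\leq t\sigma_j$. So $(u(e_t))_{t\geq0}$ is a norm continuous semigroup, and we denote its generator by $-A_0$. Integrating the formula for $u(e_t)$ gives $(\LL\mu)(A_0)=u(\LL\mu)$. Thus $A_0$ has a bounded $H^\infty$-calculus with constant $9$.

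Let $J$ be a set of $n$ nonnegative integers. For $j\in J$, let $t_j=4^j$ and let $y_j$ be the indicator function of $I\times\{j\}$. The second component of $u(e_{t_j})(y_j,0)$ has modulus
\[
(e^{-1/4}-e^{-1})\,y_j\geq0.4\,y_j.
\]
By \eqref{sq}, the Gaussian sum of the vectors $(y_j,0)$ has norm of order $n^{1/q}$, while that of their images is at least of order $n^{1/r}$. Therefore
\begin{equation}\label{lacunary}
\gamma\bigl(\{u(e_{4^j}):j\in J\}\bigr)\geq c\,n^\theta,
\end{equation}
where $c>0$ depends only on $p$.

One summand of $X_0$ is an $L^p$-space and the other is a Hilbert space. Hence Lemma \ref{sum} applies to the operators $4^lA_0$, $l\geq0$. Given $a<b$, choose $l$ with $4^la\geq1$. The interval $[4^la,4^lb]$ contains at least $n=\lfloor\log_4(b/a)\rfloor$ numbers $4^j$ with $j\geq0$. So $S_{4^lA_0}(a,b)\geq c\,n^\theta$ by \eqref{lacunary}. Moreover $S_{4^lA_0}(a,b)\geq1$, since $\norm{u(e_t)}\geq\sup|e_t^-|=1$. This proves the estimate. The last assertions follow by letting $a\to0$ and using the contraction principle.
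\end{proof}

\begin{rem}\label{remarks}
\
\begin{enumerate}
\item The operator $u(e_1)$ is polynomially bounded, and by \eqref{lacunary} its powers do not form a $\gamma$-bounded set.
\item For $0<\omega<\pi$, the map $f\mapsto u\bigl(f(z^{2\omega/\pi})\bigr)$ is a bounded homomorphism on $H^\infty$ of the sector of half-angle $\omega$. It sends the unit ball onto the same set as $u$ does. So the endpoint form of the Kalton--Weis theorem fails at every angle.
\item The failure is already visible on the resolvent: the set
\[
\{(\re\lambda)(\lambda+A_0)^{-1}:\re\lambda>0\}
\]
is not $\gamma$-bounded. Indeed, for $j<n$ split $I\times\{j\}$ into intervals $Q$ of length $\sigma_j$, with centres $\xi_Q$. The function $f(z)=\sigma_j(\sigma_j-i\xi_Q+z)^{-1}$ satisfies $|f^+-f^-|\geq1/4$ on $Q$. Testing on the vectors $(1_Q,0)$ gives again the lower bound $c\,n^\theta$.
\item The construction of $A_0$ also works with $q=2$ and $r=1$. Thus Theorem \ref{L1}, which is trivial on $L^2$, is false on $L^1\oplus L^2$.
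\end{enumerate}
\end{rem}

\section{A $\gamma$-BOUNDED SEMIGROUP WHOSE CALCULUS IS NOT $\gamma$-BOUNDED}

We now show that the estimate on $F_A$ in Theorem \ref{upper}, which uses nothing but property $(\alpha)$, is almost attained on every reflexive non-Hilbertian $L^p(0,1)$.

\begin{thm}\label{calculus}
Let $1<p\neq2<\infty$. There exist an operator $A$ on $L^p(0,1)$ and a constant $c>0$ such that $A$ has a bounded $H^\infty$-calculus, $-A$ generates a $\gamma$-bounded semigroup, and
\[
F_A(a,b)\geq c\,\frac{\ell(a,b)}{\log(1+\ell(a,b))},\qquad0<a<b.
\]
\end{thm}

The idea is to build a random representation $u^\omega$ of $H^\infty(R_0)$ on a Hilbert space, involving $d$ scales. For each fixed $f$ in the unit ball, $\norm{u^\omega(f)}$ is bounded by an absolute constant with overwhelming probability. For a function $g^\omega$ chosen after $\omega$, it is of order $d$ on average. Boundedness of the calculus tests one function at a time, and an $L^p$-norm in $\omega$ absorbs the exceptional event. In contrast, $\gamma$-boundedness lets us use a different function for each $\omega$.

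Until the final step we assume that $p>2$, and that $d$ is an integer larger than some $d_0=d_0(p)$.

\subsection{A random representation on Hilbert space.}
Put $B=d^{10}$ and
\[
\sigma_j=B^{-4j},\qquad n_j=B^{4j+2},\qquad m_j=B^{4j+3},\qquad N_d=B^{4d+4}=1/\sigma_{d+1}.
\]
For $1\leq j\leq d$ and $0\leq k<n_j$, consider the normalized Fej\'er kernels
\[
\psi_{jk}(\xi)=n_j^{-2}\bigl|D_{n_j}\bigl(e^{i(\xi-2\pi k/n_j)}\bigr)\bigr|^2 .
\]
They are nonnegative trigonometric polynomials of degree less than $n_j$, and
\begin{equation}\label{fejer}
\sum_k\psi_{jk}=1,\qquad\int_0^{2\pi}\psi_{jk}=\frac{2\pi}{n_j},\qquad\sum_k\psi_{jk}^2\geq\max_k\psi_{jk}^2\geq\frac{16}{\pi^4}>0.16 .
\end{equation}
Let $\chi_{jk}$ be independent $\{0,1\}$-valued variables with mean $1/d$, defined on a finite probability space $(\Omega,\PP)$ without null atoms. Set
\[
h_j=\sum_k\chi_{jk}\psi_{jk},\qquad\kappa_j=d\,h_j-1=\sum_k(d\chi_{jk}-1)\psi_{jk}.
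\]
Then $0\leq h_j\leq1$, $|\kappa_j|\leq d$ and $|\kappa_j|\leq\kappa_j+2$. On $I$ define
\[
U_j=|\kappa_j|^{1/2},\qquad V_j(\xi)=e^{im_j\xi}\operatorname{sgn}(\kappa_j(\xi))\,|\kappa_j(\xi)|^{1/2}.
\]

Consider the Hilbert spaces
\[
H_1=H^2,\qquad H_2=\bigoplus_{j=1}^dL^2(I),\qquad H_3=(H^2)^*,
\]
where $H_3$ is the space of bounded linear functionals on $H^2$. For $f\in H^\infty(R_0)$, define a diagonal operator on their direct sum by
\[
u_0(f)(x,v,w)=\bigl(fx,\ (f_{j+1}v_j)_j,\ y\mapsto w(fy)\bigr).
\]
Here $v_j$ is the $j$-th component of $v$, while $f_j$, $x_j$, $y_j$ are restrictions to vertical lines, as in Subsection 2.3. The map $u_0$ is a contractive unital homomorphism, $(u_0(e_t))_{t\geq0}$ is a $C_0$-semigroup, and $u_0(\LL\mu)=\int u_0(e_t)\,d\mu(t)$ strongly. For $\omega\in\Omega$, the triangular operator
\[
\Theta^\omega(x,v,w)=\Bigl(x,\ (v_j+U_jx_j)_j,\ y\mapsto w(y)-\sum_j\int_IV_jy_jv_j\Bigr)
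\]
is bounded and invertible. We put $u^\omega(f)=(\Theta^\omega)^{-1}u_0(f)\Theta^\omega$. This is a lower triangular operator with diagonal $u_0(f)$. Its other entries are
\begin{align*}
u_{21}(f)x&=\bigl((\delta_jf)\,U_jx_j\bigr)_j,\\
[u_{32}(f)v](y)&=\sum_j\int_I(\delta_jf)\,V_jv_jy_j\,d\xi,\\
[u_{31}(f)x](y)&=\sum_j\int_I(\delta_jf)\,e^{im_j\xi}\kappa_j\,x_jy_j\,d\xi.
\end{align*}
To verify this, substitute these formulas in $\Theta^\omega u^\omega(f)=u_0(f)\Theta^\omega$ and use $(fx)_j=f_jx_j$.

Let $\Delta^\omega(f)$ be the largest of the norms of these three entries. Since $|V_j|=U_j$, the Cauchy--Schwarz inequality gives $\norm{u_{32}(f)}\leq\norm{u_{21}(f)}$. From $|\kappa_j|\leq d$ and \eqref{plan} we get the crude bound
\begin{equation}\label{crude}
\Delta^\omega(f)\leq2d^2\norm f_*,\qquad\text{where }\norm f_*=\max_{1\leq j\leq d+1}\sup_I|f_j|.
\end{equation}
For most $\omega$, much more is true.

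\begin{lem}\label{typical}
\
\begin{enumerate}
\item If $\norm f_\infty\leq1$, then $\PP\{\omega:\Delta^\omega(f)>4\}\leq e^{-d^5}$.
\item $\PP\{\omega:\sup_{t\geq0}\Delta^\omega(e_t)>8\}\leq e^{-d^4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Split $I$ into intervals $J$ of length $B^{-4j-1}$, and let $E_j$ be the corresponding conditional expectation. Let $\varphi$ be either $|\delta_jf|^2$ or $e^{im_j\xi}\delta_jf$. It is not random, and $|\varphi|\leq4$. For each $J$,
\[
\frac1{|J|}\int_J\varphi\kappa_j=\sum_k(d\chi_{jk}-1)\beta_k,\qquad\beta_k=\frac1{|J|}\int_J\varphi\psi_{jk}.
\]
By \eqref{fejer} and $n_j|J|=B$, we have $\sum_k|\beta_k|\leq4$ and $|\beta_k|\leq8\pi/B$. Hence $\sum_k|\beta_k|^2\leq32\pi/B$. Hoeffding's inequality, applied to the real and imaginary parts, gives
\[
\PP\Bigl\{\Bigl|\frac1{|J|}\int_J\varphi\kappa_j\Bigr|>\frac1d\Bigr\}\leq4\exp\Bigl(-\frac{B}{64\pi d^4}\Bigr)=4\exp\Bigl(-\frac{d^6}{64\pi}\Bigr).
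\]
There are at most $4B^{4d+1}=e^{O(d\log d)}$ triples $(j,\varphi,J)$. So, outside an event of probability at most $e^{-d^5}$, we have $|E_j(\varphi\kappa_j)|\leq1/d$ for every $j$ and both choices of $\varphi$. Fix $\omega$ outside this event.

For $x\in H^2$, Poincar\'e's inequality and \eqref{plan} give
\[
\norm{x_j-E_jx_j}_{L^2(I)}\leq B^{-4j-1}\norm{x_j'}_{L^2(\R)}\leq\norm x/B .
\]
Replacing $x_j$ and $y_j$ by their conditional expectations, we obtain for $x,y\in H^2$
\[
\Bigl|\int_I\varphi\kappa_jx_jy_j\Bigr|\leq\Bigl(\frac1d+\frac{8d}B\Bigr)\norm x\norm y\leq\frac2d\norm x\norm y .
\]
The same holds with $\overline{y_j}$ in place of $y_j$. Summing over $j$ with $\varphi=e^{im_j\xi}\delta_jf$ gives $\norm{u_{31}(f)}\leq2$. With $\varphi=|\delta_jf|^2$, the inequality $|\kappa_j|\leq2+\kappa_j$ and Lemma \ref{square} give
\[
\norm{u_{21}(f)x}^2\leq2\sum_j\int_I|\delta_jf|^2|x_j|^2+\sum_j\int_I|\delta_jf|^2\kappa_j|x_j|^2\leq10\norm x^2 .
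\]
This proves (1).

(2) Apply (1) to $e_s$ for each integer multiple $s$ of $d^{-2}$ in $[0,dN_d]$. The union of the exceptional events has probability at most $(d^3N_d+1)e^{-d^5}\leq e^{-d^4}$. Fix $\omega$ outside it. If $t\leq dN_d$, choose such an $s$ with $|t-s|\leq d^{-2}$. Then $\norm{e_t-e_s}_*\leq2d^{-2}$, so $\Delta^\omega(e_t)\leq8$ by \eqref{crude}. If $t>dN_d$, then $\norm{e_t}_*\leq e^{-d}$, and \eqref{crude} suffices.
\end{proof}

Next we choose a function adapted to $\omega$.

\begin{lem}\label{adapted}
For each $\omega\in\Omega$ there is a function $g^\omega=\LL\mu^\omega$, with $\mu^\omega$ supported in $[1,N_d]$ and $\norm{g^\omega}_\infty\leq1$, such that
\[
\Bigl(\E\norm{u^\omega_{31}(g^\omega)x^\circ}^2\Bigr)^{1/2}\geq\frac d{400}\norm{x^\circ}.
\]
\end{lem}

\begin{proof}
Let $\pi_j=h_j\prod_{l<j}(1-h_l)$. These functions are nonnegative, and
\[
\sum_j\pi_j=1-\prod_j(1-h_j)\leq1 .
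\]
The trigonometric polynomial $\pi_j$ has degree at most $2n_j\leq m_j/2$. Hence there is a linear combination $G_j$ of the functions $e_n$, $m_j/2\leq n\leq2m_j$, such that $G_j(i\xi)=e^{-im_j\xi}\pi_j(\xi)$. We take $g^\omega=\sum_jG_j$. It has the required support and norm.

The maximum principle, applied to $e^{m_lz/2}G_l(z)$, and Bernstein's inequality give
\[
|G_l(\sigma+i\xi)|\leq e^{-\sigma m_l/2},\qquad|G_l'(\sigma+i\xi)|\leq2m_l\qquad(\sigma\geq0).
\]
We use them in three cases.
\begin{itemize}
\item If $l<j$, then $|\delta_jG_l|\leq2m_l\sigma_j\leq2/B$.
\item If $l>j$, then $|\delta_jG_l|\leq2e^{-\sigma_{j+1}m_l/2}\leq2e^{-B^3/2}\leq2/B$.
\item If $l=j$, then $|\delta_jG_j(\xi)-G_j(i\xi)|\leq2m_j\sigma_{j+1}+e^{-\sigma_jm_j/2}\leq3/B$.
\end{itemize}
Thus $|e^{im_j\xi}\delta_jg^\omega-\pi_j|\leq3d/B$, and consequently
\[
\Bigl|[u^\omega_{31}(g^\omega)x^\circ](x^\circ)-\sum_j\int_I\kappa_j\pi_j\,(x^\circ_j)^2\Bigr|\leq\frac{3d^3}B\norm{x^\circ}^2 .
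\]
For fixed $\xi$ we have $\E(\kappa_jh_j)=d\operatorname{Var}(h_j)=(1-1/d)\sum_k\psi_{jk}^2$. By independence and \eqref{fejer},
\[
\E(\kappa_j\pi_j)=\Bigl(1-\frac1d\Bigr)^j\sum_k\psi_{jk}^2\geq0.04 .
\]
Moreover $\re\,(2+\sigma_j+i\xi)^{-2}\geq0.1$ on $I$. Therefore
\[
\E\,\re\,[u^\omega_{31}(g^\omega)x^\circ](x^\circ)\geq\frac d{250}-\frac{3d^3}B\norm{x^\circ}^2 .
\]
Since $\norm{x^\circ}^2=\pi/2$, the right-hand side is at least $\frac d{400}\norm{x^\circ}^2$ for large $d$. The lemma follows.
\end{proof}

\subsection{Passage to $L^p$.}
We write $\norm\cdot_s$ for the norm of $L^s(\Omega;H_k)$. Let $Z_d$ be the space of $H_2$-valued functions on $\Omega$, with the norm
\[
\norm v_{Z_d}=\max\bigl(\norm v_2,\ d^{-2}\norm v_p\bigr),
\]
and put
\[
X_d=L^p(\Omega;H_1)\oplus_1Z_d\oplus_1L^2(\Omega;H_3).
\]
Let $\mathbf u(f)$ act on $X_d$ by $u^\omega(f)$ at each point $\omega$. Since $\Omega$ is finite, $(\mathbf u(e_t))_{t\geq0}$ is a $C_0$-semigroup. If $-A_d$ is its generator, then $(\LL\mu)(A_d)=\mathbf u(\LL\mu)$.

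\begin{prop}\label{pieces}
The spaces $X_d$, $d\geq d_0$, are $p$-admissible. There are constants $c,C>0$, depending only on $p$, such that:
\begin{enumerate}
\item $A_d$ has a bounded $H^\infty$-calculus with constant $21$;
\item $\gamma(\{\mathbf u(e_t):t\geq0\})\leq C$;
\item $F_{A_d}(1,N_d)\geq c\,d$.
\end{enumerate}
\end{prop}

\begin{proof}
For admissibility, only $Z_d$ needs an argument. We use the theorem of Johnson, Maurey, Schechtman and Tzafriri that, for $2<p<\infty$, the space $Y=L^2(0,\infty)\cap L^p(0,\infty)$ is isomorphic to $L^p(0,1)$ (see \cite[Theorem 2.f.1]{LT}). Applying the isomorphism to Gaussian sums and using \eqref{sq}, we see that
\[
Y(\ell^2)=L^2(0,\infty;\ell^2)\cap L^p(0,\infty;\ell^2)
\]
is isomorphic to $L^p(0,1;\ell^2)$. Choose $\lambda>0$ with $\lambda^{1/p-1/2}=d^{-2}$. Then $\lambda^{1/2}\norm v_{Z_d}$ is the maximum of the $L^2$-norm and the $L^p$-norm of $v$ for the measure $\lambda\PP$. Hence $Z_d$ is isometric to a space of step functions in $Y(\ell^2)$, which is the range of a contractive averaging projection.

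(1) Let $\norm f_\infty\leq1$. By Lemma \ref{typical} and \eqref{crude}, there is an event $\Omega'$ with $\PP(\Omega')\leq e^{-d^4}$ such that $\Delta^\omega(f)\leq8$ outside $\Omega'$, while $\Delta^\omega(f)\leq2d^2$ everywhere. Since $p>2$, we may take $d_0$ so large that $\PP(\Omega')^{1/2-1/p}\leq d^{-4}$. By H\"older's inequality, each of the three off-diagonal entries $V$ of $\mathbf u(f)$ satisfies
\begin{equation}\label{two}
\norm{Vy}_2\leq8\norm y_2+2d^{-2}\norm y_p,\qquad d^{-2}\norm{Vy}_p\leq2\norm y_p .
\end{equation}
Hence the entries $L^p(\Omega;H_1)\to Z_d$, $Z_d\to L^2(\Omega;H_3)$ and $L^p(\Omega;H_1)\to L^2(\Omega;H_3)$ have norm at most $10$. The diagonal entries are contractions. So $\norm{\mathbf u(f)}\leq21$.

(2) By \eqref{sq}, the norm of a Gaussian sum $\sum_i\gamma_i\mathbf x_i$ in $X_d$ is equivalent, uniformly in $d$, to the norm of $(\mathbf x_i)_i$ in the space obtained from $X_d$ by replacing each $H_k$ with $\ell^2(H_k)$. By Lemma \ref{typical} (2), a single event $\Omega'$ serves for all the functions $e_t$. So \eqref{two} holds for the entries of any finite direct sum $\bigoplus_i\mathbf u(e_{t_i})$, and the proof of (1) applies to it.

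(3) For $\omega\in\Omega$, let $\mathbf x_\omega=(1_{\{\omega\}}x^\circ,0,0)$. By \eqref{sq}, the Gaussian sum of these vectors has norm of order $\norm{x^\circ}$. The third component of $\mathbf u(g^\omega)\mathbf x_\omega$ is $1_{\{\omega\}}u_{31}^\omega(g^\omega)x^\circ$. Hence the Gaussian sum of the vectors $\mathbf u(g^\omega)\mathbf x_\omega$ has norm at least $(\E\Vert u_{31}^\omega(g^\omega)x^\circ\Vert^2)^{1/2}$. We conclude by Lemma \ref{adapted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{calculus}]
Let $p>2$. Apply Lemma \ref{sum} to the operators $2^lA_d$, for $d\geq d_0$ and $l\in\Z$. By Proposition \ref{pieces}, we obtain an operator $A$ with a bounded $H^\infty$-calculus and a $\gamma$-bounded semigroup.

If $b/a\geq2N_d$, choose $l$ with $1/2<2^la\leq1$. Then $[2^la,2^lb]\supset[1,N_d]$, so that
\[
F_{2^lA_d}(a,b)=F_{A_d}(2^la,2^lb)\geq c\,d .
\]
We have $\log N_d=40(d+1)\log d$. When $b/a\geq2N_{d_0}$, the largest $d$ with $2N_d\leq b/a$ is therefore of order $\ell(a,b)/\log(1+\ell(a,b))$. When $b/a<2N_{d_0}$, it is enough to note that $\norm{\mathbf u(e_t)}\geq1$, because multiplication by $e_t$ is an isometry of $H^2$.

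For $1<p<2$, take the adjoint of the semigroup obtained for the conjugate exponent. Norms are unchanged, and $\gamma$-bounds are preserved up to a constant.
\end{proof}

\section{AN OVERVIEW}

We keep the labels of \cite[Section 6]{Ar} for the following properties:
\begin{itemize}
\item[(i)] the $H^\infty$-calculus of $A$ is bounded;
\item[(i)$_\gamma$] the $H^\infty$-calculus of $A$ is $\gamma$-bounded;
\item[(iii)$_\gamma$] the semigroup generated by $-A$ is $\gamma$-bounded.
\end{itemize}
Clearly (i)$_\gamma$ implies the other two. On Hilbert space, (i) implies (i)$_\gamma$, since bounded sets are $\gamma$-bounded. Theorems \ref{L1}, \ref{semigroup} and \ref{calculus} now give the following.

\begin{cor}\label{final}
For $1\leq p<\infty$ and operators on $L^p(0,1)$, the following assertions are equivalent:
\begin{enumerate}
\item {\rm(i)} implies {\rm(iii)}$_\gamma$;
\item {\rm(i)} implies {\rm(i)}$_\gamma$;
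\item {\rm(i)} and {\rm(iii)}$_\gamma$ together imply {\rm(i)}$_\gamma$;
\item $p=1$ or $p=2$.
\end{enumerate}
\end{cor}

So, among non-Hilbertian spaces with property $(\alpha)$, both answers to Arnold's question occur. The counterexamples extend to every space containing a complemented copy of $L^p(0,1)$ for some $1<p\neq2<\infty$. What survives on every space with property $(\alpha)$ is Theorem \ref{upper}: the calculus is $\gamma$-bounded on each dyadic range of times, uniformly in the range.

The construction of Section 5 spends about $\log d$ dyadic ranges on each of its $d$ scales. This accounts for the gap between Theorems \ref{upper} and \ref{calculus}, which we have not been able to close.

\begin{q}
Let $1<p\neq2<\infty$. Can $F_A(a,b)$ be of order $\ell(a,b)$ on $L^p$, or is it always $o(\ell(a,b))$ as $b/a\to\infty$?
\end{q}

The proof of Theorem \ref{L1} is specific to $L^1$, and Remark \ref{remarks} (4) shows that the conclusion is not stable under direct sums.

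\begin{q}
Is there a reflexive space with an unconditional basis, not isomorphic to a Hilbert space, on which (i) implies (iii)$_\gamma$?
\end{q}

\begin{thebibliography}{99}

\bibitem{Ar} L. Arnold, \emph{$\gamma$-boundedness of $C_0$-semigroups and their $H^\infty$-functional calculi}, Studia Math. 254 (2020), 77--108; arXiv:1907.03113.

\bibitem{ALM} L. Arnold and C. Le Merdy, \emph{Functional calculus for a bounded $C_0$-semigroup on Hilbert space}, arXiv:2012.04440.

\bibitem{BHM} C. Batty, M. Haase and J. Mubeen, \emph{The holomorphic functional calculus approach to operator semigroups}, Acta Sci. Math. (Szeged) 79 (2013), 289--323.

\bibitem{Bo} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{vG} O. van Gaans, \emph{On $R$-boundedness of unions of sets of operators}, in: Partial differential equations and functional analysis, Oper. Theory Adv. Appl. 168, Birkh\"auser, 2006, 97--111.

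\bibitem{HR} M. Haase and J. Rozendaal, \emph{Functional calculus for semigroup generators via transference}, J. Funct. Anal. 265 (2013), 3345--3368.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Volume II}, Springer, 2017.

\bibitem{KW} N. J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{dPR} B. de Pagter and W. J. Ricker, \emph{$C(K)$-representations and $R$-boundedness}, J. London Math. Soc. 76 (2007), 498--512.

\bibitem{Pe} V. V. Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory 7 (1982), 341--372.

\bibitem{Pi2} G. Pisier, \emph{A simple proof of a theorem of Jean Bourgain}, Michigan Math. J. 39 (1992), 475--484.

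\bibitem{Pi} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\end{thebibliography}

\end{document}
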